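\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathsf{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\cob}{cob}
\DeclareMathOperator{\Inf}{Inf}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Speedups]{Topological Speedups for Aperiodic and Higher-Rank Cantor Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological speedups, orbit equivalence, Kakutani-Rokhlin towers, dimension groups, dynamic asymptotic dimension}
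\subjclass[2020]{Primary 37B05; Secondary 37A20}

\begin{document}
\begin{abstract}
We determine all speedups of a minimal homeomorphism $T$ of a Cantor space. Up to conjugacy, they are the aperiodic homeomorphisms that preserve every $T$-invariant probability measure. Ash and Ormes obtained this for minimal speedups. The same criterion decides when a free $\Z^k$-action, minimal or not, is a speedup of a free minimal $\Z^d$-action with jumps in a prescribed cone. Here $k$, $d$ and the cone are arbitrary; sufficiency was known in higher rank for odometers with $k=1$. We also treat strong speedups and actions of finite dynamic asymptotic dimension, and we show by examples that the freeness and minimality hypotheses that remain cannot be deleted.
\end{abstract}
\maketitle

\section{Introduction}

To speed up a transformation $T$ is to move each point forward along its orbit by a number of steps which may depend on the point. Thus a \emph{speedup} of $T$ is a system conjugate to $x\mapsto T^{p(x)}(x)$ for some positive integer-valued \emph{jump function} $p$. In ergodic theory, Arnoux, Ornstein and Weiss proved that each aperiodic measure-preserving system is a speedup of each ergodic one \cite{AOW}. Notice that ergodicity is asked only of the system being sped up. Johnson and McClendon proved a version for ergodic $\Z^d$-actions, in which the jumps lie in a given cone \cite{JM1}.

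For homeomorphisms of a Cantor space the invariant measures are an obstruction, as they are in the orbit equivalence theory of Giordano, Putnam and Skau \cite{GPS}. Write $M(X,T)$ for the set of invariant Borel probability measures of $(X,T)$. Let $\cG(X,T)$ be the quotient of $C(X,\Z)$ by the coboundaries $\cob(X,T)$. Let $\cD(X,T)$ be its quotient by the functions whose integral vanishes for all invariant measures. Following earlier work of Ash \cite{Ash}, Ash and Ormes proved the following.

\begin{theorem}[{\cite[Main Theorem 1]{AO}}]\label{AOthm}
For minimal homeomorphisms $T:X\to X$ and $S:Y\to Y$ of Cantor spaces, these conditions are equivalent:
\begin{enumerate}
\item $S$ is a speedup of $T$.
\item Some unital epimorphism $\cD(Y,S)\to\cD(X,T)$ of ordered groups is exhaustive.
\item Some homeomorphism $F:X\to Y$ has $F_*M(X,T)\subseteq M(Y,S)$.
\end{enumerate}
\end{theorem}

A positive map $\varphi$ is called exhaustive if, whenever $b\ge0$ and $0<a<\varphi(b)$, there is a $b'$ with $0<b'<b$ and $\varphi(b')=a$.

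Johnson and McClendon studied the corresponding problem for a minimal $\Z^d$-action $T$ and a minimal $\Z^k$-action $S$ \cite{JM2}. They showed that (3) is still necessary \cite[Theorem A]{JM2}. They obtained a converse when both systems are odometers and $k=1$ \cite[Theorem C]{JM2}. We know of no earlier converse for $k\ge2$, or for non-minimal $S$ in any rank. Both are supplied here.

By a \emph{cone} we mean a set $\Cone\subseteq\Z^d\setminus\{0\}$ which is closed under addition and contains a translate of every finite subset of $\Z^d$. This covers $\Z^+=\{1,2,\dots\}$ and the cones of \cite{JM2}. Let $S$ be an action on $Y$ of a group with a chosen finite generating set $\Sigma$; for $\Z^k$ we always choose the standard basis. We call $S$ a \emph{$\Cone$-speedup} of a $\Z^d$-action $T$ on $X$ if there are a homeomorphism $h:Y\to X$ and functions $p_s:X\to\Cone$ with
$$hS^sh^{-1}(x)=T^{p_s(x)}(x)\qquad(s\in\Sigma,\ x\in X).$$
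We call $S$ \emph{acyclic} if no nonempty product of elements of $\Sigma$ has a fixed point. For $\Z$ this is aperiodicity, and every free $\Z^k$-action is acyclic.

Without minimality it is convenient to state exhaustiveness in terms of sets. A homomorphism $\varphi$ from $\cD(Y,S)$ to $\cD(X,T)$, or from $\cG(Y,S)$ to $\cG(X,T)$, is \emph{clopen-exhaustive} if $\varphi[\one_Y]=[\one_X]$ and, for every nonempty clopen $B\subseteq Y$,
\begin{itemize}
\item $\varphi[\one_B]>0$, and
\item each $a$ with $0<a<\varphi[\one_B]$ equals $\varphi[\one_{B'}]$ for some clopen $B'\subseteq B$.
\end{itemize}
For free minimal $\Z^k$-actions this agrees with condition (2) of Theorem~\ref{AOthm}; see Remark~\ref{same}.

\begin{main}\label{main1}
Let $(X,T)$ be a free minimal Cantor $\Z^d$-system, $\Cone\subseteq\Z^d$ a cone, and $(Y,S)$ a Cantor $\Z^k$-system. Assume that $k=1$, or that $S$ is free, or that $S$ is minimal. Then these conditions are equivalent:
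\begin{enumerate}
\item $S$ is a $\Cone$-speedup of $T$.
\item $S$ is acyclic, and there is a clopen-exhaustive homomorphism $\cD(Y,S)\to\cD(X,T)$.
\item $S$ is acyclic, and there is a homeomorphism $F:X\to Y$ with $F_*M(X,T)\subseteq M(Y,S)$.
\end{enumerate}
\end{main}

For $k=d=1$ nothing is assumed about $S$, and we obtain a topological theorem with the same asymmetry as that of Arnoux, Ornstein and Weiss. For $k\ge2$ it is natural to hope that the assumption on $S$ is also superfluous. Example~\ref{nonfree} shows that it is not. Example~\ref{nonminimal} shows that the minimality of $T$ is needed too.

A speedup of a $\Z$-action is \emph{strong} if its jump function is continuous except possibly at one point. Our second theorem extends \cite[Main Theorem 2]{AO}, which is the case of minimal $S$.

\begin{main}\label{main2}
Let $(X,T)$ be a minimal Cantor $\Z$-system. Let $(Y,S)$ be a Cantor $\Z$-system none of whose minimal sets is a proper clopen subset of $Y$. Then these conditions are equivalent:
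\begin{enumerate}
\item $S$ is a strong speedup of $T$.
\item $S$ is aperiodic and has exactly one minimal set, and there is a clopen-exhaustive homomorphism $\cG(Y,S)\to\cG(X,T)$.
\item $S$ is aperiodic and has exactly one minimal set, and there is a homeomorphism $F:X\to Y$ with $f\circ F\in\cob(X,T)$ for all $f\in\cob(Y,S)$.
\end{enumerate}
\end{main}

Commutativity of the group acting on $Y$ plays no essential part. We deduce Main Theorem~\ref{main1} from the following.

\begin{main}\label{main3}
Let $(X,T)$ and $\Cone$ be as in Main Theorem~\ref{main1}. Let $\Gamma$ be a group generated by a finite set $\Sigma$ on which some homomorphism $\ell:\Gamma\to\Z$ is strictly positive. If $(Y,S)$ is a free Cantor $\Gamma$-system of finite dynamic asymptotic dimension, then conditions (1), (2) and (3) of Main Theorem~\ref{main1} are equivalent.
\end{main}

By \cite{CJMST}, the dimension hypothesis holds for every free action when $\Gamma$ is virtually nilpotent, polycyclic, $BS(1,2)$, or the lamplighter group.

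The proof in \cite{AO} uses nested towers whose tops shrink to one point, and such towers are not available here. We use instead a sequence of tilings of the $S$-orbits, not nested, in which each pair $(y,S^sy)$ is separated only finitely often. This idea comes from the orthogonal marker regions of Gao and Jackson \cite{GJ}, and from their development in \cite{CJMST}. To obtain jumps in a cone we need a further property: the generators must induce no directed cycle among the tiles. The two main steps are to construct such \emph{monotone} tilings and to turn them into a conjugacy.

Section 2 collects background on towers and dimension groups. Section 3 proves a cone version of the Speedup Lemma of \cite{AO}. Section 4 carries out the two main steps. Main Theorems~\ref{main1} and \ref{main3} are proved in Section 5, and Main Theorem~\ref{main2} in Section 6. Section 7 gives a consequence for orbit equivalence and the examples.

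\section{Preliminaries}

\subsection{Cantor systems}
A \emph{Cantor $\Gamma$-system} $(Y,S)$ is an action $g\mapsto S^g$ of a countable group $\Gamma$ by homeomorphisms of a Cantor space $Y$. Until Section 7, $(X,T)$ denotes a free minimal Cantor $\Z^d$-system and $\Cone\subseteq\Z^d$ a cone. Maxima and minima over $\mu$ refer to the nonempty compact set $M(X,T)$.

Each $\mu\in M(X,T)$ has full support and no atoms. Hence $\min\mu(A)>0$ for every nonempty clopen $A$. By Dini's theorem, every point has clopen neighborhoods $V$ with $\max\mu(V)$ as small as we wish.

\subsection{Kakutani-Rokhlin towers}
Let $(Y,S)$ be a free Cantor $\Gamma$-system.

\begin{defn}
A \emph{KR-partition} is a clopen partition
$$\cQ=\{S^gB_i:1\le i\le I,\ g\in\Phi_i\}$$
of $Y$, with each $\Phi_i\subseteq\Gamma$ finite. Its members are \emph{levels}. The levels with a fixed $i$ form a \emph{column}, with \emph{base} $B_i$ and \emph{shape} $\Phi_i$.

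A \emph{tiling} is an equivalence relation $E$, with classes contained in orbits, such that the sets $\{y:(y,S^gy)\in E\}$ are all clopen and only finitely many of them are nonempty. Its classes are \emph{tiles}.
\end{defn}

The sets $\{S^gy:g\in\Phi_i\}$, $y\in B_i$, are the tiles of a tiling. Conversely, every tiling comes from a KR-partition in this way. Indeed, freeness and compactness give a finite clopen partition which separates the points of each tile. Order its atoms, and let the \emph{base point} of a tile be its point in the earliest atom. The base points form a clopen set, which we divide according to the shape of the tile. By dividing the bases further we can make a KR-partition refine any given clopen partition, without changing its tiles or its shapes.

Suppose $\Gamma$ is generated by the finite set $\Sigma$. Give each orbit the metric $\rho(y,S^gy)=|g|$, where $|g|$ is the word length in $\Sigma\cup\Sigma^{-1}$. The \emph{$r$-components} of a set $U\subseteq Y$ are the classes of the equivalence relation on $U$ generated by the pairs at distance at most $r$. The action has \emph{finite dynamic asymptotic dimension} \cite{GWY} if there is a $q$ with the following property: for every $r$ there is a clopen partition $Y=U_1\sqcup\dots\sqcup U_q$ such that the $r$-components of the $U_i$ have uniformly bounded diameter. (The usual definition has open covers, which on a Cantor space can be shrunk to clopen partitions.) We use two results of Conley, Jackson, Marks, Seward and Tucker-Drob.

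\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CJMST}}]\label{cjmst}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be the lamplighter group, or a finitely generated virtually solvable group of finite Pr\"ufer rank (for instance a finitely generated abelian group). Then every free Cantor $\Gamma$-system has finite dynamic asymptotic dimension.
\item For every finite $K\subseteq\Z^d$ and $\varepsilon>0$, every free Cantor $\Z^d$-system has a KR-partition whose shapes satisfy $|(v+\Phi_i)\triangle\Phi_i|<\varepsilon|\Phi_i|$ for all $v\in K$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{averages}
Let $f_1,f_2:X\to\R$ be continuous, with $\int f_j\,d\mu>0$ for $j=1,2$ and all $\mu\in M(X,T)$. Then $(X,T)$ has a KR-partition whose shapes satisfy
$$\sum_{v\in\Phi_i}f_j(T^vx)>0\qquad\text{for all $i$, $j$ and all $x\in X$.}$$
\end{lemma}
\begin{proof}
If not, Theorem~\ref{cjmst}(2) gives a F{\o}lner sequence of shapes $\Psi_n$ and points $x_n$ at which the inequality fails for one fixed $j$. Any limit point $\mu$ of the uniform measures on $\{T^vx_n:v\in\Psi_n\}$ is invariant and has $\int f_j\,d\mu\le0$.
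\end{proof}

\subsection{Dimension groups}
For a Cantor $\Gamma$-system, $\cob(Y,S)$ is the subgroup of $C(Y,\Z)$ generated by the functions $f-f\circ S^g$. The subgroup $\Inf(Y,S)$ consists of the functions with integral zero for every $\mu\in M(Y,S)$. Thus
$$\cG(Y,S)=C(Y,\Z)/\cob(Y,S),\qquad \cD(Y,S)=C(Y,\Z)/\Inf(Y,S).$$
In either group $a>0$ means that $a$ is nonzero and is the class of a nonnegative function. For the minimal system $(X,T)$, such a class has positive integral for every invariant measure, and $[\one_A]>0$ for every nonempty clopen $A$.

The next lemma is standard; for $d=1$ see \cite{GW,AO}.

\begin{lemma}\label{realize}
Let $f,g\in C(X,\Z)$ with $f\ge0$ and $0<\int g\,d\mu<\int f\,d\mu$ for all $\mu\in M(X,T)$. Then there is a $g'\in C(X,\Z)$ with $0\le g'\le f$ and $g'-g\in\cob(X,T)$. In particular, if $f=\one_A$, then $g'$ is the indicator of a clopen subset of $A$.
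\end{lemma}
\begin{proof}
Apply Lemma~\ref{averages} to $g$ and $f-g$, and refine so that $f$ and $g$ are constant on levels. In each column the sum of the values of $g$ lies between $0$ and the sum of the values of $f$. So we can choose $g'$, constant on levels, with $0\le g'\le f$ and the same column sums as $g$. Indicators of two levels in one column differ by a coboundary, so $g'-g$ is a coboundary.
\end{proof}

\begin{prop}\label{spatial}
Let $(Y,S)$ be any Cantor $\Gamma$-system. A homomorphism $\varphi:\cD(Y,S)\to\cD(X,T)$ is clopen-exhaustive if and only if there is a homeomorphism $F:X\to Y$ with $\varphi[f]=[f\circ F]$ for all $f\in C(Y,\Z)$. The same holds with $\cG$ in place of $\cD$.
\end{prop}
\begin{proof}
If $F$ exists, then $\varphi$ is clopen-exhaustive by Lemma~\ref{realize}.

For the converse, consider pairs of partitions $\{A_i\}$ of $X$ and $\{B_i\}$ of $Y$ into nonempty clopen sets with $\varphi[\one_{B_i}]=[\one_{A_i}]$. The trivial partitions form such a pair. If $B_i$ is split into two nonempty clopen sets $B'$ and $B''$, then $0<\varphi[\one_{B'}]<[\one_{A_i}]$, and Lemma~\ref{realize} gives a matching splitting of $A_i$. If $A_i$ is split into two nonempty clopen sets, then the definition of clopen-exhaustive gives a matching splitting of $B_i$. In both cases the new pieces are nonempty, because they correspond to nonzero classes.

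Alternating these steps, we obtain refining sequences of matched partitions with diameters tending to zero on both sides. They determine a homeomorphism $F$ with $\varphi[\one_B]=[\one_{F^{-1}B}]$ for all clopen $B$.
\end{proof}

\begin{remark}\label{same}
If $S$ is a free minimal $\Z^k$-action, then the clopen-exhaustive maps are precisely the exhaustive unital epimorphisms of \cite{AO}. A map induced by a homeomorphism is an exhaustive epimorphism by Lemma~\ref{realize}. Conversely, let $\varphi$ be an exhaustive unital epimorphism and $B$ a nonempty clopen set. Finitely many translates of $B$ cover $Y$, so $\varphi[\one_B]>0$. If $0<a<\varphi[\one_B]$, then $a=\varphi(b')$ with $0<b'<[\one_B]$. Lemma~\ref{realize}, applied to $(Y,S)$, represents $b'$ by a clopen subset of $B$.
\end{remark}

\section{Speedup Basics}

We treat two cases together.
\begin{itemize}
\item In the \emph{general case}, for clopen sets $A,B\subseteq X$ we write $A\approx B$ if $\mu(A)=\mu(B)$ for all $\mu\in M(X,T)$. A \emph{forward map} is a homeomorphism between clopen subsets of $X$ of the form $x\mapsto T^{p(x)}(x)$, where $p$ takes values in $\Cone$.
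\item In the \emph{strong case}, $d=1$ and $\Cone=\Z^+$. We write $A\approx B$ if $\one_A-\one_B\in\cob(X,T)$, and we require the jump function of a forward map to be continuous.
\end{itemize}
In both cases, compositions of forward maps and their restrictions to clopen sets are forward maps.

\begin{lemma}\label{preserve}
Let $\theta$ be a forward map with jump function $p$. Then each set $p^{-1}\{c\}$ is closed, and $\theta(A)\approx A$ for every clopen subset $A$ of the domain.
\end{lemma}
\begin{proof}
Since $T$ is free, $p^{-1}\{c\}$ is the set where the continuous maps $\theta$ and $T^c$ agree, so it is closed. The set $\theta(A)$ is the disjoint union of the sets $T^c(A\cap p^{-1}\{c\})$, so it has the same measure as $A$ for every invariant measure. In the strong case this is a finite union of clopen sets, so $\one_A-\one_{\theta(A)}$ is a coboundary.
\end{proof}

\begin{lemma}[Partial Speedup Lemma for cones]\label{partial}
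Let $A,B\subseteq X$ be clopen, with $\mu(A)<\mu(B)$ for all $\mu\in M(X,T)$. Then there is a continuous $p:A\to\Cone$ such that $x\mapsto T^{p(x)}(x)$ maps $A$ injectively onto a clopen subset of $B$.
\end{lemma}
\begin{proof}
We use the following observation twice. Suppose every tile of a KR-partition contains at least as many points of a clopen set $B'$ as of a clopen set $A'$. Refine the partition by these two sets and match levels within each column. This gives an injection $A'\to B'$ whose jump function is continuous and takes values in $\bigcup_i(\Phi_i-\Phi_i)$.

Choose a nonempty clopen $V\subseteq B$ so small that $\mu(A)<\mu(B\setminus V)$ for all $\mu$. By Lemma~\ref{averages} and the observation, there is an injection $\alpha:A\to B\setminus V$ with a continuous jump function taking values in a finite set $K$. Choose $v\in\Cone$ with $v+K\subseteq\Cone$. Choose $N$ and $\delta$ with $\frac1{N+1}<\delta<\min\mu(V)$, and put
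$$A'=\{x\in A:T^{jv}x\notin A\text{ for }1\le j\le N\}.$$
The first return map $\beta:A\setminus A'\to A$ of $T^v$ is injective and has a continuous jump function with values in $\{v,2v,\dots,Nv\}$. Therefore $\alpha\beta$ injects $A\setminus A'$ into $B\setminus V$ with jumps in $\Cone$.

It remains to inject $A'$ into $V$. The sets $T^{jv}A'$, $0\le j\le N$, are disjoint, so $\mu(A')<\delta$ for all $\mu$. Apply Lemma~\ref{averages} to $\delta-\one_{A'}$ and $\one_V-\delta$. The conclusion holds at every point of $X$, so for every $u\in\Z^d$, every $x\in X$ and every shape $\Phi_i$,
$$\#\{w\in\Phi_i:T^wx\in T^uA'\}<\delta|\Phi_i|<\#\{w\in\Phi_i:T^wx\in V\}.$$
Choose $u$ with $u+(\Phi_i-\Phi_i)\subseteq\Cone$ for all $i$. Then $T^u$, followed by the injection $T^uA'\to V$ from the observation, has jumps in $\Cone$.

The resulting map is locally a translation and $A$ is compact, so its image is clopen.
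\end{proof}

\begin{lemma}[Speedup Lemma for cones]\label{speedup}
If $A$ and $B$ are disjoint nonempty clopen sets with $A\approx B$, then there is a forward map from $A$ onto $B$.
\end{lemma}
\begin{proof}
In the strong case this is exactly the Strong Speedup Lemma of \cite{AO}. In the general case we use the back-and-forth argument of \cite{GW,AO}.

Fix $x_0\in A$. By minimality, $X=\bigcup_{w\in K}T^{-w}B$ for some finite $K$. Since $\Cone$ contains a translate of $K$, there is a $c\in\Cone$ with $y_0:=T^cx_0\in B$. Starting with $A_1=A$ and $B_1=B$, we construct decreasing clopen sets $A_n\ni x_0$ and $B_n\ni y_0$ with $A_n\approx B_n$, together with forward maps of $A_n\setminus A_{n+1}$ onto $B_n\setminus B_{n+1}$.

For odd $n$, let $A_{n+1}\subseteq A_n$ be a clopen neighborhood of $x_0$ of diameter less than $1/n$. Choose a clopen $V$ with $y_0\in V\subseteq B_n$ and $\max\mu(V)<\min\mu(A_{n+1})$. Lemma~\ref{partial} injects $A_n\setminus A_{n+1}$ into $B_n\setminus V$. Let $B_{n+1}$ be the complement of the image in $B_n$. For even $n$, exchange the roles of $A$ and $B$, use the cone $-\Cone$, and invert the resulting map.

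The union of these maps, extended by $x_0\mapsto y_0$, is a bijection $A\to B$ with jumps in $\Cone$. It is continuous at $x_0$ because it maps $A_n$ onto $B_n$ and these sets shrink to $y_0$. It is clearly continuous elsewhere, so it is a homeomorphism.
\end{proof}

\section{Monotone Tilings}

In this section $\Gamma$ is generated by the finite set $\Sigma$ and $(Y,S)$ is a free Cantor $\Gamma$-system.

\begin{defn}
An \emph{edge} is an ordered pair $(y,S^sy)$ with $s\in\Sigma$. A tiling \emph{cuts} an edge if the two endpoints lie in different tiles. Each cut edge gives an arrow from one tile to another, and the tiling is \emph{monotone} if these arrows form no directed cycle. A sequence of tilings is \emph{convergent} if each edge is cut by only finitely many of its terms.
\end{defn}

\subsection{Existence}
The homomorphism $\ell$ gives each orbit a height function. We cover the orbit with nearly horizontal sheets and assign to each point the highest sheet below it. Since the sheets have small slope, moving along an edge never takes a point from above a sheet to below it, and this gives monotonicity. The sheets have finitely many colors, and each is bent so as to avoid the tiles of its own color from all earlier stages. This gives convergence.

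\begin{theorem}\label{existence}
Suppose that some homomorphism $\ell:\Gamma\to\Z$ is strictly positive on $\Sigma$, and that $(Y,S)$ has finite dynamic asymptotic dimension, witnessed by partitions into $q$ sets. Then there are monotone tilings $E_1,E_2,\dots$ such that each edge is cut by at most $6q$ of them.
\end{theorem}

\begin{proof}
\textbf{Step 1: Parameters.} Put $L=\max_{s\in\Sigma}\ell(s)$ and choose positive integers $H_n$ with
\begin{equation}\label{H}
H_n\ge L+1+6\sum_{m<n}H_m .
\end{equation}
Recursively choose a positive integer $r_n$, and then a clopen partition $Y=U_{n,1}\sqcup\dots\sqcup U_{n,q}$ and a number $D_n$ such that the $10r_n$-components of the sets $U_{n,i}$ have diameter at most $D_n$. We take the $r_n$ so large that the slopes $\sigma_n=H_n/r_n$ satisfy
\begin{equation}\label{slopes}
\sigma_1\le\frac1{12},\qquad \sigma_{n+1}\le\frac{H_n}{4(D_n+5r_n)}.
\end{equation}
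In particular $\sigma_{n+1}\le\sigma_n/2$.

We call the $10r_n$-components of $U_{n,i}$ the \emph{$n$-islands of type $i$}. Distinct $n$-islands of the same type in one orbit are more than $10r_n$ apart. The $n$-islands are the tiles of a tiling, so we may give each island $I$ a base point $b(I)\in I$ in such a way that the base points of the $n$-islands form a clopen set.

We now work in a single orbit $O$. By freeness there is a height function $t:O\to\Z$ with $t(S^gy)=t(y)+\ell(g)$, unique up to an additive constant. Along any edge, $t$ increases by at least $1$ and at most $L$.

\textbf{Step 2: Sheets.} An \emph{$n$-sheet} is a pair $P=(I,j)$, where $I\subseteq O$ is an $n$-island and $j\in\Z$. If $I$ has type $i$, we say that $P$ has \emph{type} $i(P)=i$, \emph{color} $(i,\,j\bmod 6)$, and \emph{height}
$$a(P)=t(b(I))+jH_n.$$
We define functions $\psi_P^n,\psi_P^{n-1},\dots,\psi_P^1:O\to\R$, beginning with
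$$\psi_P^n(y)=a(P)+\sigma_n\,\rho(y,I).$$
Suppose $m<n$ and $\psi=\psi_P^{m+1}$ has been defined. For each $m$-island $I'\subseteq O$ of type $i$, let $c_P(I')$ be the element of
$$t(b(I'))+(j+3)H_m+6H_m\Z$$
nearest to $\psi(b(I'))$, taking the smaller one in case of a tie. Let
$$\chi_{I'}(y)=\max\{0,\min\{1,\,4-\rho(y,I')/r_m\}\}.$$
This function is $(1/r_m)$-Lipschitz. It equals $1$ within distance $3r_m$ of $I'$ and vanishes at distance $4r_m$ or more. The $5r_m$-neighborhoods of these islands $I'$ are pairwise disjoint. Define
$$\psi_P^m=\psi+\sum_{I'}\chi_{I'}\cdot\bigl(c_P(I')-\psi\bigr).$$

We claim that $\psi_P^m$ is Lipschitz with constant $6\sum_{l=m}^n\sigma_l\le12\sigma_m$, and that $|\psi_P^m-\psi_P^{m+1}|\le6H_m$ for $m<n$. The Lipschitz bound is clear for $m=n$. Assume it for $\psi=\psi_P^{m+1}$. If $\rho(z,I')\le5r_m$, then by \eqref{slopes},
$$|c_P(I')-\psi(z)|\le 3H_m+12\sigma_{m+1}(D_m+5r_m)\le6H_m.$$
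This proves the second assertion. Now let $\rho(y,z)=1$. If some $\chi_{I'}$ is nonzero at $y$ or $z$, then both points are within $5r_m$ of $I'$, and
\begin{multline*}
\psi_P^m(y)-\psi_P^m(z)=(1-\chi_{I'}(y))\bigl(\psi(y)-\psi(z)\bigr)\\
+\bigl(\chi_{I'}(y)-\chi_{I'}(z)\bigr)\bigl(c_P(I')-\psi(z)\bigr).
\end{multline*}
Otherwise $\psi_P^m=\psi$ at both points. So the Lipschitz constant increases by at most $6H_m/r_m=6\sigma_m$, and the claim follows.

Put $\psi_P=\psi_P^1$. By the claim, \eqref{H} and \eqref{slopes}, the function $\psi_P$ is $1$-Lipschitz and
\begin{equation}\label{close}
|\psi_P-\psi_P^m|\le H_m-L-1\qquad(1\le m\le n).
\end{equation}
Say that $y$ is \emph{above} $P$ if $t(y)\ge\psi_P(y)$. If $(y,z)$ is an edge and $y$ is above $P$, then so is $z$, because $t$ increases by at least $1$ and $\psi_P$ by at most $1$.

\textbf{Step 3: The tilings.} Fix $n$ and $y\in O$. The $n$-island containing $y$ carries a sheet $P$ with $t(y)-2H_n<a(P)\le t(y)-H_n$, and $y$ is above this sheet by \eqref{close}. On the other hand, if $y$ is above an $n$-sheet $P=(I,j)$, then \eqref{close} gives
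$$a(P)+\sigma_n\rho(y,I)\le t(y)+H_n.$$
If moreover $a(P)>t(y)-2H_n$, it follows that
\begin{equation}\label{near}
\rho(y,I)<3r_n\qquad\text{and}\qquad|t(y)-a(P)|<2H_n.
\end{equation}
Only finitely many sheets satisfy \eqref{near}. Hence, among the $n$-sheets that $y$ is above, there is one whose \emph{rank} $(a(P),i(P))$ is lexicographically largest, and it satisfies \eqref{near}.

Two $n$-sheets of equal rank whose islands both come within $3r_n+1$ of $y$ must coincide, since distinct islands of one type are more than $10r_n$ apart. In particular the sheet of largest rank is unique. Call it $P_n(y)$, and define
$$E_n=\{(y,z): y\text{ and }z\text{ lie in one orbit and }P_n(y)=P_n(z)\}.$$
The classes of $E_n$ have diameter at most $D_n+6r_n$. Adding a constant to $t$ does not affect $E_n$. For fixed $g$, whether $(y,S^gy)\in E_n$ is determined by which points of a ball of fixed radius about $y$ belong to the sets $U_{m,i}$ and to the sets of base points, for $m\le n$. These sets are clopen, so $E_n$ is a tiling.

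Let $(y,z)$ be an edge. Since $z$ is above $P_n(y)$, the rank of $P_n(z)$ is at least that of $P_n(y)$. By the previous paragraph, the ranks are equal only if the sheets are equal. Thus the rank strictly increases along every cut edge, and $E_n$ is monotone.

\textbf{Step 4: Counting cuts.} Suppose $E_n$ cuts the edge $(y,z)$, and put $P=P_n(z)$. The rank of $P$ exceeds that of $P_n(y)$, so $y$ is not above $P$. Therefore $t(z)-L\le t(y)<\psi_P(y)\le\psi_P(z)+1$, which gives
\begin{equation}\label{onsheet}
0\le t(z)-\psi_P(z)<L+1.
\end{equation}
Let $m<n$ and $P'=P_m(z)=(I',j')$, and suppose that $P'$ has the same color as $P$. By \eqref{near}, $\rho(z,I')<3r_m$. Hence
$$\psi_P^m(z)=c_P(I')\in a(P')+3H_m+6H_m\Z.$$
Using \eqref{close}, \eqref{onsheet} and \eqref{near} in turn, we obtain
\begin{align*}
3H_m&\le|\psi_P^m(z)-a(P')|\\
&\le|\psi_P^m(z)-\psi_P(z)|+|\psi_P(z)-t(z)|+|t(z)-a(P')|\\
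&<(H_m-L-1)+(L+1)+2H_m=3H_m,
\end{align*}
a contradiction. So the sheets $P_n(z)$, for those $n$ at which $(y,z)$ is cut, have distinct colors. There are only $6q$ colors.
\end{proof}

\subsection{From tilings to speedups}
The next theorem applies in both the general case and the strong case of Section 3.

\begin{theorem}\label{embedding}
Suppose $(Y,S)$ has a convergent sequence $(E_n)_{n\ge1}$ of monotone tilings. Suppose $F:X\to Y$ is a homeomorphism with $F^{-1}(S^gB)\approx F^{-1}(B)$ for all clopen $B\subseteq Y$ and all $g\in\Gamma$. Then $S$ is a $\Cone$-speedup of $T$, by a conjugacy $h:Y\to X$ with $h(B)\approx F^{-1}(B)$ for all clopen $B$.

In the strong case, $p_s$ is continuous on $h(U)$ whenever $U\subseteq Y$ is open and only finitely many of the $E_n$ cut an edge $(y,S^sy)$ with $y\in U$.
\end{theorem}

\begin{proof}
Identify $Y$ with $X$ by means of $F$, so that $S^gA\approx A$ for all clopen $A$ and all $g$. Let $E_0$ be the tiling by singletons.

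\underline{Recursive Hypothesis:} At stage $n$ we have a homeomorphism $h_n$ of $X$, a KR-partition $\cQ_n$ for $S$ whose tiles are those of $E_n$, and a linear order on the shape of each column of $\cQ_n$. We require:
\begin{enumerate}
\item[(a)] $h_n(A)\approx A$ for every clopen $A$.
\item[(b)] If a column has base $B$ and $g<g'$ in its shape, then $h_nS^{g'g^{-1}}h_n^{-1}$ is a forward map on $h_n(S^gB)$.
\item[(c)] If $s\in\Sigma$ and both $g$ and $sg$ belong to the shape of a column, then $g<sg$.
\end{enumerate}
For $n=0$ take $h_0$ to be the identity and $\cQ_0=\{X\}$.

\underline{Recursive Step:} Choose a KR-partition $\cQ_{n+1}$ for $E_{n+1}$ which refines $\cQ_n$, and such that each level and its image under $h_n$ have diameter less than $2^{-n}$. We will put $h_{n+1}=h_nu_n$, where $u_n$ is a homeomorphism mapping each level of $\cQ_{n+1}$ onto itself.

Fix a column of $\cQ_{n+1}$, with base $B$ and shape $\Phi$. Since $\cQ_{n+1}$ refines $\cQ_n$, whether $S^gy$ and $S^{g'}y$ lie in the same $E_n$-tile, and if so in which order, does not depend on $y\in B$. This divides $\Phi$ into blocks $\Phi(1),\dots,\Phi(r)$, each with a linear order inherited from stage $n$. Since $E_n$ is monotone, we can number the blocks so that every edge between different blocks goes from a lower to a higher number. Order $\Phi$ by listing the blocks in turn. Then (c) holds at stage $n+1$.

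Let $f_j$ and $l_j$ be the first and last elements of $\Phi(j)$. By (a), the disjoint clopen sets $h_n(S^{l_j}B)$ and $h_n(S^{f_{j+1}}B)$ are both $\approx B$. Lemma~\ref{speedup} gives a forward map $\theta_j$ from the first onto the second, for $1\le j<r$. Define homeomorphisms $w_j:B\to B$ by
$$w_1=\mathrm{id},\qquad w_{j+1}=(S^{f_{j+1}})^{-1}h_n^{-1}\,\theta_j\,h_nS^{l_j}w_j,$$
and set
$$u_n(S^gy)=S^gw_j(y)\qquad(y\in B,\ g\in\Phi(j)).$$
Doing this in every column defines $u_n$ and $h_{n+1}$.

The maps $S^g$, $h_n$, $\theta_j$ and their inverses send each clopen set to an equivalent one, so (a) holds for $h_{n+1}$. It is enough to verify (b) for consecutive elements $g<g'$ of $\Phi$. If they lie in one block, then $u_n$ commutes with $S^{g'g^{-1}}$ on $S^gB$. So the map in (b) is a restriction of one of the forward maps of stage $n$. If $g=l_j$ and $g'=f_{j+1}$, then the definition of $w_{j+1}$ says that the map in (b) is $\theta_j$. This completes the recursion.

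\underline{Passage to the Limit:} For $m\ge n$, the map $u_m$ preserves every level of $\cQ_{n+1}$. Hence $h_m(A)=h_n(A)$ for each such level $A$. It follows that $h_m$ and $h_m^{-1}$ are uniformly within $2^{-n}$ of $h_n$ and $h_n^{-1}$, respectively. So $h_m$ converges uniformly to a homeomorphism $h$, and $h(A)=h_n(A)$ for all $A\in\cQ_{n+1}$. Every clopen set is a union of levels of some $\cQ_{n+1}$, so $h(A)\approx A$ for all clopen $A$.

Fix $s\in\Sigma$, and let $W_n=\{y:(y,S^sy)\in E_n\}$. This is a union of levels of $\cQ_n$, so $h(W_n)=h_n(W_n)$. By (b) and (c), the homeomorphism $R_n=h_nS^sh_n^{-1}$ restricts to a forward map on $h_n(W_n)$. We claim that
\begin{equation}\label{stable}
h_mS^s=R_nh_m\quad\text{on}\quad W_n\cap W_{n+1}\cap\dots\cap W_m\qquad(m\ge n).
\end{equation}
This is trivial for $m=n$. The map $u_m$ preserves each of $W_n,\dots,W_{m+1}$. It commutes with $S^s$ on $W_m\cap W_{m+1}$, because for $y$ in this set the points $y$ and $S^sy$ lie in one block. So if \eqref{stable} holds for $m$, then for $y\in W_n\cap\dots\cap W_{m+1}$ we have
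$$h_{m+1}S^sy=h_mS^su_my=R_nh_mu_my=R_nh_{m+1}y.$$
This proves the claim.

Since the tilings are convergent, every $y$ lies in $\bigcap_{m\ge n}W_m$ for some $n$. Letting $m\to\infty$ in \eqref{stable} gives $hS^sy=R_nh(y)$, and $h(y)\in h_n(W_n)$. Thus $hS^sh^{-1}$ moves $h(y)$ by an element of $\Cone$, as required.

Finally, if $U$ is as in the statement, then $U\subseteq\bigcap_{m\ge n}W_m$ for a single $n$. So $hS^sh^{-1}$ agrees on $h(U)$ with one forward map, whose jump function in the strong case is continuous.
\end{proof}

\section{Proof of Main Theorems \ref{main1} and \ref{main3}}

Here we are in the general case of Section 3. The first two subsections apply to any action of a finitely generated group on $Y$.

\subsection{Proof of (1) $\Rightarrow$ (3)}
This is the argument of \cite{AO,JM2}. Let $h$ be the conjugacy. Each $hS^sh^{-1}$ is a forward map, so it preserves every $\mu\in M(X,T)$ by Lemma~\ref{preserve}. Thus $F=h^{-1}$ carries $M(X,T)$ into $M(Y,S)$. A nonempty product of the maps $hS^sh^{-1}$ has jumps in $\Cone$. It has no fixed point, because $0\notin\Cone$ and $T$ is free. So $S$ is acyclic.\qed

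\subsection{Proof of (2) $\Leftrightarrow$ (3)}
If $F$ is as in (3), then $f\circ F\in\Inf(X,T)$ for all $f\in\Inf(Y,S)$. So $\varphi[f]=[f\circ F]$ is well defined, and it is clopen-exhaustive by Proposition~\ref{spatial}. Conversely, the same proposition shows that a clopen-exhaustive map is induced by a homeomorphism $F$. Since $f-f\circ S^g\in\Inf(Y,S)$, we get $\int(f-f\circ S^g)\,dF_*\mu=0$ for all $f\in C(Y,\Z)$, $g\in\Gamma$ and $\mu\in M(X,T)$. Hence $F_*\mu$ is $S$-invariant.\qed

\subsection{Proof of (3) $\Rightarrow$ (1)}
In the setting of Main Theorem~\ref{main3}, Theorem~\ref{existence} provides a convergent sequence of monotone tilings. Condition (3) gives $F^{-1}(S^gB)\approx F^{-1}(B)$ for all clopen $B$ and all $g$. Now Theorem~\ref{embedding} gives (1).

In the setting of Main Theorem~\ref{main1}, all points of $Y$ have the same stabilizer $\Lambda\le\Z^k$. If $S$ is free, or if $k=1$ and $S$ is acyclic, then $\Lambda=\{0\}$. If $S$ is minimal, then the fixed set of each $S^v$ is closed and invariant, hence is empty or all of $Y$. So $S$ is a free action of $\Gamma=\Z^k/\Lambda$, and it has finite dynamic asymptotic dimension by Theorem~\ref{cjmst}(1).

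Since $S$ is acyclic, the rational span of $\Lambda$ contains no nonzero vector with nonnegative entries. By Stiemke's theorem of the alternative, applied over the rationals, some integer vector $w$ with strictly positive entries is orthogonal to $\Lambda$. Then $\ell(v+\Lambda)=w\cdot v$ is positive on the image of the standard basis, and Main Theorem~\ref{main3} applies.\qed

\section{Strong Speedups}

We now prove Main Theorem~\ref{main2}, working in the strong case of Section 3. The equivalence of (2) and (3) is immediate from Proposition~\ref{spatial} for $\cG$.

\subsection{Proof of (1) $\Rightarrow$ (3)}
We may assume that $Y=X$ and $S(x)=T^{p(x)}(x)$, with $p$ continuous away from a point $x_0$. Clearly $S$ is aperiodic. If $A$ is a clopen set not containing $x_0$, then $S|_A$ is a forward map, so $SA\approx A$ by Lemma~\ref{preserve}. Taking complements gives $SA\approx A$ for all clopen $A$. Thus $\cob(X,S)\subseteq\cob(X,T)$.

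Suppose that some minimal set $Z$ of $S$ omits $x_0$. Then $p\le N$ on $Z$ for some $N$. The closed set $Z\cup TZ\cup\dots\cup T^{N-1}Z$ contains a forward $T$-orbit, so it is all of $X$. Hence $Z$ has nonempty interior. Being minimal, $Z$ is covered by the $S$-translates of its interior, so it is clopen. This is excluded by hypothesis. Therefore every minimal set contains $x_0$, and there is exactly one.\qed

\subsection{Proof of (3) $\Rightarrow$ (1)}
Let $Z$ be the minimal set and fix $y_0\in Z$. Since $S$ is aperiodic, $Z$ has no isolated points. Choose pairwise disjoint clopen sets $V_1,V_2,\dots\subseteq Y$, each meeting $Z$, such that every neighborhood of $y_0$ contains all but finitely many of them.

The closure of every forward orbit contains $Z$. So every forward orbit enters $V_n$, and by compactness every orbit visits $V_n$ with bounded gaps. Cutting the edges $(y,Sy)$ with $y\in V_n$ therefore defines a tiling $E_n$ by orbit segments, which is monotone. Each edge is cut at most once, and each $y\ne y_0$ has a neighborhood which meets only finitely many $V_n$. Condition (3) gives $F^{-1}(S^gB)\approx F^{-1}(B)$ for all clopen $B$ and all $g$. By Theorem~\ref{embedding}, $S$ is a speedup of $T$ whose jump function is continuous away from $h(y_0)$.\qed

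\section{Speedup Equivalence and Examples}

The cone does not appear in condition (3) of Main Theorem~\ref{main1}. So, under the hypotheses of that theorem, a speedup for one cone is a speedup for every cone. Giordano, Matui, Putnam and Skau proved that two minimal Cantor actions of finitely generated abelian groups are orbit equivalent if and only if some homeomorphism carries the invariant probability measures of one onto those of the other \cite{GMPS}. This gives the following.

\begin{coro}
Let $(X,T)$ be a free minimal Cantor $\Z^d$-system and $(Y,S)$ a free minimal Cantor $\Z^k$-system.
\begin{enumerate}
\item If $S$ and $T$ are orbit equivalent, then each is a speedup of the other, for any choice of cones.
\item If $S$ is uniquely ergodic and $\Cone\subseteq\Z^d$ is a cone, then $S$ is a $\Cone$-speedup of $T$ if and only if $S$ and $T$ are orbit equivalent.
\end{enumerate}
\end{coro}
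\begin{proof}
Part (1) follows from Main Theorem~\ref{main1}. For (2), note that an inclusion $F_*M(X,T)\subseteq M(Y,S)$ is an equality when $M(Y,S)$ is a single point.
\end{proof}

For free odometers, part (2) is the converse of \cite[Theorem B]{JM2} in all ranks; \cite[Theorem C]{JM2} is the case $k=1$.

In the examples, $\Z_2$ is the group of $2$-adic integers, $\lambda$ is its Haar measure, and the cone is $\Z^+$. The \emph{dyadic odometer} is the map $x\mapsto x+1$ on $\Z_2$. Its only invariant probability measure is $\lambda$, under which the binary digits are independent fair bits.

\begin{example}
Let $\Z^k$ act on $\Z_2^k\times\{0,1\}^{\Z^k}$ by translation in the first factor and by the shift in the second. This action is free and far from minimal. It preserves the product of Haar measure with the fair Bernoulli measure, and reindexing the bits identifies this product with $\lambda$. So the action is a speedup of the dyadic odometer, for every $k\ge1$.
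\end{example}

The next example shows that for $k=2$ the assumption on $S$ in Main Theorem~\ref{main1} cannot be deleted, even if the action is free on a dense set.

\begin{example}\label{nonfree}
Let $T$ be the dyadic odometer, and let
$$\Omega=\Bigl\{1+\sum_{j\ge1}\varepsilon_j2^{j^2}:\varepsilon_j\in\{0,1\}\Bigr\}\subseteq\Z_2.$$
This is a Cantor set in which the positive integers are dense. Its other elements are irrational, since their digit sequences are not eventually periodic. Let $\Z^2$ act on $Y=\Z_2\times\Omega$ by
$$S^{(a,b)}(x,\alpha)=(x+a+b\alpha,\alpha).$$
If $a,b\ge0$ are not both zero, then $a+b\alpha\ne0$ for all $\alpha\in\Omega$, so $S$ is acyclic. Let $F:\Z_2\to Y$ use the even-numbered digits of its argument as the digits of $x$, and the odd-numbered digits as the $\varepsilon_j$. Then $F_*\lambda$ is the product of $\lambda$ with a measure on $\Omega$, so it is $S$-invariant. Thus (3) holds.

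Suppose $S$ were a speedup of $T$, with jump functions $p_1,p_2$ for the basis vectors $e_1,e_2$, regarded as functions on $Y$. When $\alpha$ is a positive integer $N$, we have $S^{e_2}=(S^{e_1})^N$ on $\Z_2\times\{N\}$. Since $p_1\ge1$ everywhere, $p_2\ge N$ on this set. Every nonempty open subset of $Y$ meets $\Z_2\times\{N\}$ for infinitely many $N$, so $p_2$ is unbounded on every nonempty open set. But the level sets of $p_2$ are closed by Lemma~\ref{preserve}, and by the Baire category theorem one of them has interior. This is a contradiction.
\end{example}

Nor can the minimality of $T$ be weakened to aperiodicity together with unique ergodicity.

\begin{example}\label{nonminimal}
Let $X=\Z_2\times(\Z\cup\{\infty\})$, where the second factor is the one-point compactification of $\Z$. Put $T(x,n)=(x+1,n+1)$ and $S(x,n)=(x+1,n)$, with $\infty+1=\infty$. Both maps are aperiodic. The only $T$-invariant probability measure is $\lambda\times\delta_\infty$, and it is $S$-invariant. Every point is forward recurrent for $S$. However, under any map $T^p$ with $p\ge1$, no point of the clopen set $\Z_2\times\{0\}$ returns to that set. So $S$ is not a speedup of $T$.
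\end{example}

\begin{remark}
We do not know whether, in Main Theorem~\ref{main3}, finite dynamic asymptotic dimension can be replaced by amenability of $\Gamma$. The orbit relation of a speedup is isomorphic to a Borel subrelation of the orbit relation of a $\Z^d$-action, and so is hyperfinite. Such an extension would therefore answer Weiss's hyperfiniteness question (see \cite{CJMST}) for all the actions concerned.
\end{remark}

\end{document}
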